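\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Uq}{\mathrm{U}_q}
\newcommand{\U}{\mathrm{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Ab}{\bar{\mathsf{A}}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Ors}{\mathcal{O}_{r,s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\allowdisplaybreaks[1]

\begin{document}

\title{An elementary proof of the first fundamental theorem for the quantum queer superalgebra}
\author{Claude}
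\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Wang proved that the $\Uq(\mathfrak{q}_n)$-invariants in their quantization $\Ors$ of $\mathrm{Sym}(V^{\oplus r}\oplus V^{*\oplus s})$, $V=\mathbb{C}^{n|n}$, are generated by quadratic elements. We give a short proof that starts from the defining relations and treats all $n,r,s$ at once. An invariant is read as a balanced bilinear form on an algebra of matrices. This algebra is closed under transposition, which forces the form to factor through matrix multiplication. The argument uses no Howe duality, Sergeev--Olshanski duality, highest weight theory or classical limit.
\bigskip

\noindent\textit{MSC(2020):} 17B37, 16T20, 20G42.
\bigskip

\noindent\textit{Keywords:} Quantum queer superalgebra; First fundamental theorem; Schur superalgebra.
\end{abstract}

\section{Introduction}

Let $\mathrm{GL}_n$ act on pairs $(A,B)$ of matrices of sizes $r\times n$ and $n\times s$ by $(A,B)\mapsto(Ag^{-1},gB)$. A polynomial function $z$ is invariant exactly when
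$$z(Ag,B)=z(A,gB)\quad\text{for all }g,$$
and the first fundamental theorem (FFT) of invariant theory says that such a function is a polynomial in the entries of $AB$; see \cite{Howe95,Weyl}. Sergeev \cite{Sergeev01} found the corresponding generators for the classical Lie superalgebras, including the queer Lie superalgebra $\mathfrak{q}_n$.

Several quantum versions are known. Goodearl, Lenagan and Rigal \cite{GLR00} identified the coinvariants of quantum $\mathrm{GL}_n$ with the image of the comorphism of matrix multiplication. Ph\`ung H\^o Hai \cite{Hai02} treated Hecke symmetries by means of the representation theory of Hecke algebras. Lehrer, H.~Zhang and R.~B.~Zhang \cite{LZZ11} formulated the FFT for braided tensor products of module algebras, and Y.~Zhang \cite{Zhang20} proved it in this form for $\Uq(\mathfrak{gl}_{m|n})$. Another method deduces a quantum FFT from the classical one by specializing $q$ to $1$; see \cite{GL03} and, for a recent application to supergroups, \cite{Wang26}.

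The quantum queer superalgebra $\Uq(\mathfrak{q}_n)$ is due to Olshanski \cite{Olshanski92}, who also proved a Schur--Weyl duality for it. Related descriptions of its intertwiners appear in \cite{BGJKW16,BDK20}. Chang and Wang \cite{CW22} constructed a braided tensor product $\Ors=\A_{r,n}\otimes\Ab_{s,n}$ and proved that its invariants are generated by certain quadratic elements $x_{i\alpha}$ \cite[Theorem~5.10]{CW22}. In \cite{CW23} they reduced a more general invariant problem to this theorem. Their proof decomposes $\Ors$ by the Howe duality of \cite{CW20}, which rests on the highest weight theory of \cite{GJKK10}. For $n\geqslant\max(r,s)$ it compares multiplicities with those of $\A_{r,s}$ and controls products with a second braiding operator. A separate reduction handles $n<\max(r,s)$.

The aim of this paper is to prove the same theorem, for all $n,r,s$, without these tools. We follow the classical formulation above. An invariant of bidegree $(k,k)$ is a bilinear form $B(F,G)$ in two operators on a $k$-th tensor power, and invariance means that $B(FH,G)=B(F,HG)$ for the operators $H$ coming from $\Uq(\mathfrak{q}_n)$. If we can write $G=\sum_jH_jG_j$, where the $G_j$ are fixed and $H_j$ is $G$ times a fixed operator, then $B(F,G)=\sum_jB(FH_j,G_j)$ depends only on $FG$. Such an expression is supplied by an orthogonal projection. One commutation relation then turns the linear functions of $FG$ into polynomials in the $x_{i\alpha}$.

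The general devices involved are old. Pairing polynomial functions with a Schur algebra and truncating by an idempotent follows Green \cite{Green80}, and the positivity argument is a form of Weyl's unitary trick. The factorization of $B$ is the standard fact that $\Q e\otimes_{e\Q e}e\Q\to\Q e\Q$ is bijective for an idempotent $e$ in a semisimple algebra $\Q$. Separating a linear statement about matrix multiplication from a statement about products is in the spirit of \cite{GLR00,Hai02,LZZ11}, and the commutation relation in the last step occurs in \cite[Proposition~4.2]{CW22}. We prove each of these steps in the form needed. Apart from Olshanski's construction of the Hopf superalgebra, we take as given only the construction of $\Ors$, which is needed to state the theorem.

Section~\ref{queer} recalls the definitions. Section~\ref{tensor} contains two lemmas on operators on tensor space. In Section~\ref{Invariant} we find a spanning set for the invariants, and in Section~\ref{FFT} we deduce the FFT.

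\section{Quantum queer superalgebras and the braided tensor product}
\label{queer}

We use the conventions of \cite{CW22}. The ground field is $\mathbb{C}(q)$, and tensor products obey the sign rule. Fix positive integers $n,r,s$ and an integer $N\geqslant\max(n,r,s)$. Put $I_{m|m}=\{\pm1,\ldots,\pm m\}$, with parity $|i|=\bar0$ for $i>0$ and $|i|=\bar1$ for $i<0$.

From now on $V$ is the superspace with basis $v_i$, $i\in I_{N|N}$, and $E_{ij}$ are its matrix units. For $m\leqslant N$, let $p_m$ be the coordinate projection onto the span $V_m$ of the $v_i$ with $i\in I_{m|m}$. Let $p_+$ be the coordinate projection onto the span of $v_1,\ldots,v_r$. A superscript on a matrix indicates the copy of $\End(V)$ that it occupies.

Set $\xi=q-q^{-1}$ and $\varphi(a,j)=(-1)^{|j|}(\delta_{a,j}+\delta_{a,-j})$. Olshanski's solution of the Yang--Baxter equation $S^{12}S^{13}S^{23}=S^{23}S^{13}S^{12}$ is $S=\sum_{i\leqslant j}S_{ij}\otimes E_{ij}$, where
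\begin{equation}\label{eq:S}
S_{jj}=\sum_a q^{\varphi(a,j)}E_{aa},\qquad
S_{ij}=(-1)^{|i|}\xi\,(E_{ji}+E_{-j,-i})\quad(i<j).
\end{equation}
Direct multiplication shows that
\begin{equation}\label{eq:Sinv}
S^{-1}=\sum_jS_{-j,-j}\otimes E_{jj}-\sum_{i<j}S_{ij}\otimes E_{ij}.
\end{equation}
The matrix $S$ commutes with $p_m\otimes p_m$. We write $S_{(m)}$ for its restriction to $V_m\otimes V_m$, which is invertible.

\begin{definition}[\cite{Olshanski92}]
The superalgebra $\U=\Uq(\mathfrak{q}_N)$ has generators $L_{ij}$ of parity $|i|+|j|$, for $i\leqslant j$ in $I_{N|N}$, and relations $L_{ii}L_{-i,-i}=1$ and
\begin{equation}\label{eq:LLS}
L^1L^2S^{12}=S^{12}L^2L^1,\qquad\text{where }L=\sum_{i\leqslant j}L_{ij}\otimes E_{ij}.
\end{equation}
\end{definition}

We put $L_{ij}=0$ for $i>j$. The Hopf structure of $\U$ is
$$\Delta(L_{ij})=\sum_{i\leqslant a\leqslant j}L_{ia}\otimes L_{aj},\qquad
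\varepsilon(L_{ij})=\delta_{ij},\qquad \cS(L)=L^{-1}.$$
The $L_{ij}$ with $i,j\in I_{n|n}$ generate the Hopf sub-superalgebra $\U_n=\Uq(\mathfrak{q}_n)$. Since $L$ is triangular, $\U$ and $\U_n$ are pointed, so their antipodes are bijective.

The assignment $L_{ij}\mapsto S_{ij}$ makes $V$ a $\U$-supermodule, and the action on $V^{\otimes k}$ is
\begin{equation}\label{eq:rho}
\rho_k(L_{ij})=\sum_{i\leqslant a_1\leqslant\cdots\leqslant a_{k-1}\leqslant j}
S_{ia_1}\otimes S_{a_1a_2}\otimes\cdots\otimes S_{a_{k-1}j}.
\end{equation}
A weakly increasing sequence changes sign at most once. Hence \emph{each term of $\Delta(L_{ij})$ and of \eqref{eq:rho} has at most one odd factor}.

Let $\U^\circ$ be the finite dual of $\U$, with antipode $\cS^\circ$. Its product is dual to $\Delta$ under the pairing
\begin{equation}\label{eq:pairing}
\langle f\otimes g,u\otimes u'\rangle=(-1)^{|g||u|}\langle f,u\rangle\langle g,u'\rangle.
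\end{equation}
A matrix $M=\sum F\otimes f$ over $\U^\circ$ is evaluated by $M(u)=\sum\langle f,u\rangle F$. Define $t_{ia},\bar t_{\alpha b}\in\U^\circ$ by
\begin{align*}
\mathbf{T}&=\sum_{i,a}E_{ia}\otimes t_{ia},&\mathbf{T}(u)&=\rho_1(u),\\
\bar{\mathbf{T}}&=\sum_{b,\alpha}(-1)^{|b|(|\alpha|+|b|)}E_{b\alpha}\otimes\bar t_{\alpha b},&\bar{\mathbf{T}}(u)&=\rho_1(\cS(u)).
\end{align*}
Thus $\bar{\mathbf{T}}$ is obtained by applying the anti-homomorphism $\cS^\circ$ to the entries of $\mathbf{T}$, and the definition of the product gives
\begin{equation}\label{eq:coef}
(\mathbf{T}^1\cdots\mathbf{T}^k)(u)=\rho_k(u),\qquad
(\bar{\mathbf{T}}^k\cdots\bar{\mathbf{T}}^1)(u)=\rho_k(\cS(u)).
\end{equation}

The sub-superalgebras $\A_{r,n}$ and $\Ab_{s,n}$ of $\U^\circ$ are generated by the entries of the blocks
$$T_+=p_+\mathbf{T}p_n\qquad\text{and}\qquad\bar T=p_n\bar{\mathbf{T}}p_s,$$
respectively. We regard these blocks as rectangular matrices, padded with zeros when convenient. The algebra $\A_{r,n}$ contains $t_{ia}$ for all $i\in I_{r|r}$ and $a\in I_{n|n}$. Indeed $t_{-i,-a}=t_{ia}$, because the automorphism $E_{ab}\mapsto E_{-a,-b}$ fixes each $S_{ij}$.

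The Yang--Baxter equation says that $S$ intertwines the actions of $\Delta(u)$ and $\Delta^{\mathrm{op}}(u)$ on $V\otimes V$ when $u$ is a generator, and hence for all $u$. In other words, $S^{12}\mathbf{T}^1\mathbf{T}^2=\mathbf{T}^2\mathbf{T}^1S^{12}$. Applying $\cS^\circ$ and taking a block, we get
\begin{equation}\label{eq:barTT}
\bar T^1\bar T^2S_{(s)}^{12}=S_{(n)}^{12}\bar T^2\bar T^1.
\end{equation}

\begin{definition}[{\cite[Section~3]{CW22}}]\label{def:O}
The associative superalgebra $\Ors$ is the superspace $\A_{r,n}\otimes\Ab_{s,n}$ with the multiplication in which the two factors are sub-superalgebras, $(f\otimes1)(1\otimes g)=f\otimes g$, and
\begin{equation}\label{eq:cross}
\bar T^1T_+^2=T_+^2\big(S_{(n)}^{12}\big)^{-1}\bar T^1.
\end{equation}
\end{definition}

We use no property of the multiplication beyond those listed in this definition.

The algebra $\U_n$ acts on $\A_{r,n}$ and $\Ab_{s,n}$ by $\langle\Phi_wf,u\rangle=(-1)^{|w|}\langle f,uw\rangle$, and on $\Ors$ through $\Delta$. We embed $\Ors$ in $(\U\otimes\U)^*$ by \eqref{eq:pairing}. The action then reads $\langle\Phi_wz,y\rangle=(-1)^{|w|}\langle z,y\Delta(w)\rangle$. So $z$ belongs to the space of invariants $(\Ors)^{\U_n}$ if and only if
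\begin{equation}\label{eq:inv}
\langle z,y\Delta(w)\rangle=\varepsilon(w)\langle z,y\rangle,\qquad y\in\U\otimes\U,\ w\in\U_n.
\end{equation}
Finally, the elements
$$x_{i\alpha}=\sum_{a\in I_{n|n}}t_{ia}\otimes\bar t_{\alpha a},\qquad i=1,\ldots,r,\quad\alpha\in I_{s|s},$$
are the entries of the matrix $X=T_+\bar T$.

\section{Operators on tensor space}
\label{tensor}

Fix $k\geqslant1$ and write
$$\rho=\rho_k,\qquad\Q=\rho(\U)\subseteq\End(V^{\otimes k}),\qquad e_m=p_m^{\otimes k},\qquad e_+=p_+^{\otimes k}.$$
The group-like element $K_m=L_{11}\cdots L_{mm}$ multiplies $v_{a_1}\otimes\cdots\otimes v_{a_k}$ by $q^d$, where $d$ counts the indices $a_1,\ldots,a_k$ that lie in $I_{m|m}$. Therefore $e_m$ is the spectral projection of $\rho(K_m)$ for the eigenvalue $q^k$. In particular, $e_m\in\Q$.

\begin{lemma}\label{lem:corner}
The projection $e_n$ commutes with $\rho(\U_n)$, and $e_n\Q e_n=e_n\rho(\U_n)$.
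\end{lemma}

\begin{proof}
Call an index \emph{inner} if it lies in $I_{n|n}$, and \emph{outer} otherwise. We have
\begin{equation}\label{eq:inout}
\begin{aligned}
\rho(L_{ij})e_n&=e_n\rho(L_{ij})&&\text{if $i$ and $j$ are inner},\\
\rho(L_{ij})e_n&=\delta_{ij}e_n&&\text{if $i$ is outer},\\
e_n\rho(L_{ij})&=\delta_{ij}e_n&&\text{if $j$ is outer}.
\end{aligned}
\end{equation}
For $k=1$ this is visible in \eqref{eq:S}, and for general $k$ it follows from \eqref{eq:rho}. The first line proves the first assertion and the inclusion $e_n\rho(\U_n)\subseteq e_n\Q e_n$.

Compare the coefficients of $E_{ij}\otimes E_{ab}$ in \eqref{eq:LLS}. On the left we get a combination of products $L_{i*}L_{a*}$, where each $*$ stands for some index. On the right we get $\pm q^{\varphi(i,a)}L_{ab}L_{ij}$ plus multiples of $L_{ib}L_{aj}$ and $L_{-i,b}L_{-a,j}$. Hence
$$L_{ab}L_{ij}\in\mathrm{span}\{L_{i*}L_{a*},\ L_{-i,*}L_{-a,*}\}.$$
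This lets us move a generator with outer first index to the right past one with inner first index. So $\U$ is spanned by words $uu'$ in which all first indices in $u$ are inner and all first indices in $u'$ are outer.

By the second line of \eqref{eq:inout}, $\rho(u')e_n$ is a multiple of $e_n$. If some letter of $u$ has an outer second index, then $e_n$ commutes past all letters before the first such letter and annihilates that one, so $e_n\rho(u)=0$. Otherwise $u\in\U_n$. In both cases $e_n\rho(uu')e_n\in e_n\rho(\U_n)$.
\end{proof}

Extend complex conjugation to $\mathbb{C}(q)$ by $\bar q=q$. For $F\in\End(V^{\otimes k})$, let $F^\dagger$ be the ordinary conjugate transpose of $F$ in the standard basis, and let $\tr$ be the ordinary trace. The Hermitian form $\tr(F^\dagger G)$ is anisotropic. Indeed, if $F\neq0$, then $\tr(F^\dagger F)$ is positive at all but finitely many real values of $q$.

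\begin{lemma}\label{lem:unit}
The algebra $\Q$ is closed under $\dagger$. Consequently, the ideal $\mathsf{J}=\Q e_n\Q$ contains an element $C$ such that $GC=G$ for all $G\in\mathsf{J}$.
\end{lemma}

\begin{proof}
Put $L'_{ij}=(-1)^{|i|+|j|}\cS(L_{-j,-i})$ for $i\leqslant j$. By \eqref{eq:Sinv}, we have $\rho_1(L'_{jj})=S_{jj}$ and
$$\rho_1(L'_{ij})=-(-1)^{|i|+|j|}S_{-j,-i}=(-1)^{|i|}\xi\,(E_{ij}+E_{-i,-j})\qquad(i<j).$$
Thus $\rho_1(L'_{ij})=S_{ij}^\dagger$ for all $i\leqslant j$. The antipode reverses the comultiplication, and no sign arises because at most one factor is odd. Hence $\Delta(L'_{ij})=\sum_{i\leqslant a\leqslant j}L'_{ia}\otimes L'_{aj}$, and
$$\rho(L'_{ij})=\sum S_{ia_1}^\dagger\otimes S_{a_1a_2}^\dagger\otimes\cdots\otimes S_{a_{k-1}j}^\dagger=\rho(L_{ij})^\dagger.$$
For the last equality, note that the only effect of the sign rule on a term of \eqref{eq:rho} is to multiply the even factors preceding the odd factor, if there is one, by $\mathrm{diag}((-1)^{|a|})$. This symmetric matrix commutes with even operators, so the term can be transposed factor by factor. As the $\rho(L_{ij})$ generate $\Q$, the first assertion follows.

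Since the form is anisotropic, $\Q=\mathsf{J}\oplus\mathsf{J}^\perp$. Write $1=C+C'$ accordingly, and let $G\in\mathsf{J}$. The element $F=GC'$ lies in $\mathsf{J}$, and so does $G^\dagger F$. Therefore
$$\tr(F^\dagger F)=\tr\big((G^\dagger F)^\dagger C'\big)=0.$$
It follows that $F=0$, that is, $GC=G$.
\end{proof}

\section{Invariants}
\label{Invariant}

An element $z\in\Ors$ is determined by the bilinear form
$$\beta_z(u,u')=\langle z,u\otimes\cS^{-1}(u')\rangle,\qquad u,u'\in\U.$$

\begin{lemma}\label{lem:balanced}
An element $z\in\Ors$ is invariant if and only if
$$\beta_z(uw,u')=\beta_z(u,wu'),\qquad u,u'\in\U,\ w\in\U_n.$$
\end{lemma}

\begin{proof}
Condition \eqref{eq:inv} is equivalent to
\begin{equation}\label{eq:slide}
\langle z,y(1\otimes w)\rangle=\langle z,y(\cS(w)\otimes1)\rangle,\qquad y\in\U\otimes\U,\ w\in\U_n.
\end{equation}
To obtain \eqref{eq:slide} from \eqref{eq:inv}, use $1\otimes w=\sum(\cS(w_{(1)})\otimes1)\Delta(w_{(2)})$. For the converse, use $\Delta(w)=\sum(w_{(1)}\otimes1)(1\otimes w_{(2)})$ and $\sum w_{(1)}\cS(w_{(2)})=\varepsilon(w)$.

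Now take $y=u\otimes\cS^{-1}(u')$ in \eqref{eq:slide} and replace $w$ by $\cS^{-1}(w)$. The two sides become $\beta_z(u,wu')$ and $\beta_z(uw,u')$, each multiplied by $(-1)^{|u'||w|}$.
\end{proof}

Consider the following matrices over $\Ors$:
$$Z_0=1,\qquad Z_k=T_+^1\cdots T_+^k\,\bar T^k\cdots\bar T^1\quad(k\geqslant1).$$
Every $t$ in $Z_k$ stands to the left of every $\bar t$, so the next result does not involve the relation \eqref{eq:cross}.

\begin{proposition}\label{prop:span}
The space $(\Ors)^{\U_n}$ is spanned by the entries of the matrices $Z_k$, $k\geqslant0$.
\end{proposition}

\begin{proof}
Let $\A^{(k)}\subseteq\A_{r,n}$ and $\Ab^{(k)}\subseteq\Ab_{s,n}$ be the spans of the products of $k$ generators. By \eqref{eq:coef}, for $k\geqslant1$ they consist of the functions
\begin{equation}\label{eq:functions}
u\mapsto\phi\big(e_+\rho(u)e_n\big)\qquad\text{and}\qquad u\mapsto\phi\big(e_n\rho(\cS(u))e_s\big),
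\end{equation}
respectively, where $\phi$ runs over the linear forms on $\End(V^{\otimes k})$. They are $\U_n$-stable, and $K_n$ acts on them by $q^k$ and $q^{-k}$. Hence $\Ors$ is the direct sum of the submodules $\A^{(k)}\otimes\Ab^{(l)}$, and only those with $k=l$ contain nonzero invariants. The case $k=0$ gives the scalars, so we fix $k\geqslant1$.

Apply $\beta$ to $Z_k$ entry by entry. The sign that arises in multiplying $T_+^1\cdots T_+^k$ by $\bar T^k\cdots\bar T^1$ cancels the sign in \eqref{eq:pairing}. So \eqref{eq:coef} gives
\begin{equation}\label{eq:betaZ}
\beta_{Z_k}(u,u')=e_+\rho(u)\,e_n\,\rho(u')e_s.
\end{equation}
Since $e_n$ commutes with $\rho(\U_n)$, Lemma~\ref{lem:balanced} shows that the entries of $Z_k$ are invariant.

Conversely, let $z\in\A^{(k)}\otimes\Ab^{(k)}$ be invariant. By \eqref{eq:functions}, there is a bilinear form $B$ on $\End(V^{\otimes k})$ such that
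$$\beta_z(u,u')=B\big(e_+\rho(u)e_n,\ e_n\rho(u')e_s\big).$$
Let $F\in e_+\Q e_n$ and $G\in e_n\Q e_s$. Lemmas~\ref{lem:corner} and~\ref{lem:balanced} give
\begin{equation}\label{eq:B}
B(FH,G)=B(F,HG)\qquad\text{for all }H\in e_n\Q e_n.
\end{equation}
Write the element of Lemma~\ref{lem:unit} as $C=\sum_jC_je_nD_j$ with $C_j,D_j\in\Q$. As $e_s\in\Q$, we have $G\in\mathsf{J}$, and so
$$G=GCe_s=\sum_j(GC_je_n)(e_nD_je_s),\qquad GC_je_n\in e_n\Q e_n.$$
By \eqref{eq:B},
$$B(F,G)=\sum_jB(FGC_je_n,\ e_nD_je_s)=\lambda(FG),$$
where $\lambda$ is the linear form $M\mapsto\sum_jB(MC_je_n,\,e_nD_je_s)$ on $\End(V^{\otimes k})$. Comparing with \eqref{eq:betaZ}, we find $\beta_z=\lambda\circ\beta_{Z_k}$. Thus $z=(\lambda\otimes\mathrm{id})(Z_k)$ is a linear combination of the entries of $Z_k$.
\end{proof}

\begin{remark}
The algebra $\Q$ is known as the quantum queer Schur superalgebra. Its semisimplicity is a known result (see \cite{GJKK10}), of which Lemma~\ref{lem:unit} proves directly the part that we need. The ranks $n,r,s$ enter the argument only through three projections, which explains why their relative sizes play no role.
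\end{remark}

\section{The First Fundamental Theorem}
\label{FFT}

It remains to express $Z_k$ in terms of $X$. The following lemma is the only step that needs \eqref{eq:cross}.

\begin{lemma}\label{lem:rec}
We have $Z_1=X$ and, for $k\geqslant2$,
$$Z_k=Z_{k-1}X^k\,S_{(s)}^{1k}S_{(s)}^{2k}\cdots S_{(s)}^{k-1,k},$$
where $Z_{k-1}$ occupies the first $k-1$ tensor factors and $X^k$ the last.
\end{lemma}

\begin{proof}
For $j<k$, the relations \eqref{eq:cross} and \eqref{eq:barTT} give
$$\bar T^jX^kS_{(s)}^{jk}
=T_+^k\big(S_{(n)}^{jk}\big)^{-1}\bar T^j\bar T^kS_{(s)}^{jk}
=T_+^k\bar T^k\bar T^j=X^k\bar T^j.$$
Use this for $j=k-1,\ldots,1$ to move $X^k$ to the right in
$$Z_k=T_+^1\cdots T_+^{k-1}\,X^k\,\bar T^{k-1}\cdots\bar T^1.$$
Each factor $S_{(s)}^{jk}$ so produced commutes with $\bar T^{j-1},\ldots,\bar T^1$, and the formula follows.
\end{proof}

\begin{theorem}[FFT for $\Uq(\mathfrak{q}_n)$]\label{thm:FFT}
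For all positive integers $n,r,s$, the space of invariants $(\Ors)^{\Uq(\mathfrak{q}_n)}$ is the unital sub-superalgebra of $\Ors$ generated by the elements $x_{i\alpha}$, $i=1,\ldots,r$, $\alpha\in I_{s|s}$.
\end{theorem}

\begin{proof}
Multiplication by an invertible matrix over $\mathbb{C}(q)$ does not change the span of the entries of a matrix. By Lemma~\ref{lem:rec}, the entries of $Z_k$ therefore span the same space as those of $Z_{k-1}X^k$. Up to sign, the latter are all the products of an entry of $Z_{k-1}$ with some $x_{i\alpha}$. By induction, the entries of $Z_k$ span the same space as the monomials $x_{i_1\alpha_1}\cdots x_{i_k\alpha_k}$. The theorem now follows from Proposition~\ref{prop:span}.
\end{proof}

\begin{remark}
When $n\geqslant\max(r,s)$, the entries of $Z_k$ are, up to sign, the images of the monomials of $\A_{r,s}$ under the map $\tilde\Delta_{r,s}$ of \cite[Section~5]{CW22}, and Lemma~\ref{lem:rec} corresponds to \cite[Remark~5.9]{CW22}. Formula \eqref{eq:betaZ} also describes the linear relations among these entries for arbitrary $n,r,s$: one has $(\lambda\otimes\mathrm{id})(Z_k)=0$ exactly when $\lambda$ vanishes on $e_+\mathsf{J}e_s$. Hence the invariants of bidegree $(k,k)$ form the dual space of $e_+\mathsf{J}e_s$.
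\end{remark}

\end{document}
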